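\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\mr}{\mathrm}
\newcommand{\bs}{{$\scriptscriptstyle\blacksquare$}}

\begin{document}

\title[A Riemann mapping theorem]{A Riemann mapping theorem for slice Fueter-regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slice Fueter-regular functions over the octonions and axially monogenic functions on $\R^n$ are governed by Vekua systems which are singular along the real axis. These classes are closed neither under products nor under composition.

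We prove that they satisfy a Riemann mapping theorem. Every convex circular domain, other than the whole space, is the image of the unit ball under a slice preserving slice Fueter-regular diffeomorphism, which is unique under the classical normalization. In every dimension $n\geq3$, the corresponding statement holds for monogenic functions and for gradients of harmonic functions. Convexity cannot be dropped.

The Riemann map of the ball onto itself is nonlinear. We show that it gives the sharp Schwarz lemma for all bounded monogenic functions, with no symmetry assumed, and we determine the extremal functions.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gh} R.~Ghiloni identified the slice Fueter-regular functions of M.~Jin, G.~Ren and I.~Sabadini \cite{JRS} with the slice functions whose stem function solves the Vekua system of axially monogenic functions. From this he derived Cauchy formulas, series expansions and a Maximum Modulus Principle, later completed in \cite{DRZY}. He also asked which Vekua systems produce a function theory of holomorphic type.

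The present paper concerns the geometric side of such a theory. We prove that \emph{a convex circular domain of $\oo$ is the image of the unit ball under a slice preserving slice Fueter-regular diffeomorphism if and only if it is not the whole $\oo$}. The diffeomorphism is unique once its value at $0$ and the sign of its derivative are fixed. The proof covers the Vekua systems of all dimensions, so it also produces Fueter-regular, monogenic and harmonic gradient diffeomorphisms of the ball onto prescribed domains. As an application we obtain \emph{the sharp Schwarz lemma for monogenic functions on the ball}. Both results answer basic questions of hypercomplex analysis, whose history is as follows.

By Liouville's theorem, conformal maps are too few in dimension $n\geq3$ to give a mapping theorem. Gradients of harmonic functions were proposed as a substitute by M.~A.~Lavrent'ev, see \cite{LS}, and monogenic functions by H.~Malonek \cite{Ma}. Numerical methods for monogenic mapping problems, based on Bergman and Szeg\H{o} kernels, were developed in \cite{BFGM,GCK}. To our knowledge, no general existence theorem for monogenic diffeomorphisms with prescribed image was available. For slice regular functions there is a Riemann mapping theorem for circular domains \cite[Section 3]{GS}. In that case the stem function is holomorphic and the classical theorem applies to it, which is not so here. The closest analytic results concern linear Riemann--Hilbert problems for axially monogenic functions \cite{HHK}, and harmonic gradients with prescribed modulus on the sphere \cite{KMO,Ka}. Their subject is solvability rather than injectivity.

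Y.~Yang and T.~Qian \cite{YQ} proved a sharp Schwarz lemma for monogenic functions in the exterior of the ball. Inside the ball the inequality $|f(x)|\leq|x|$ is false; a Fueter-regular counterexample is given in \cite[Section 3]{CL}. Explicit, non-optimal bounds are due to Z.~Zhang \cite{Zh}, and the best constant in $\R^3$ is estimated in \cite{Ng}. We show that the optimal bound is the restriction to the real axis of the Riemann map of the ball onto itself.

\subsection{Structure of the paper}
The rest of this section fixes the setting. Section \ref{sec:results} states the results: criteria for univalence in Subsection \ref{sub:univ}, the mapping theorem in Subsection \ref{sub:rmt} and the Schwarz lemma in Subsection \ref{sub:schwarz}. All proofs are collected in Section \ref{sec:proofs}. Section \ref{sec:final} discusses what remains open.

The classical proofs of Riemann's theorem use compositions, square roots or logarithms, none of which preserves our classes. We solve instead a nonlinear equation for the boundary values, in the set of monotone functions. Hopf's lemma prevents the boundary map from stopping, and a degree argument then gives injectivity inside. We borrow the ultraspherical conjugate function from B.~Muckenhoupt and E.~M.~Stein \cite{MS}. The degree argument is inspired by the fixed point index method of Z.-X.~He and O.~Schramm \cite{HS}.

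\subsection{Vekua systems}\label{sub:vekua}
\emph{Fix $n\geq3$ and set $k:=n-2$.} A subset of $\C$ is called \emph{symmetric} if it is invariant under conjugation. Write $z=\alpha+i\beta=re^{i\theta}$. Given a symmetric open set $D$, let $\V_n(D)$ be the real vector space of all real analytic functions $F=p+iq:D\to\C$ such that $F(\overline z)=\overline{F(z)}$ and
\begin{equation}\label{eq:V}
p_\alpha-q_\beta=\frac{kq}{\beta},\qquad p_\beta+q_\alpha=0\qquad\text{on $D\setminus\R$.}
\end{equation}
Setting $m:=-p_\theta=\beta p_\alpha-\alpha p_\beta$, we can write \eqref{eq:V} in the equivalent polar form
\begin{equation}\label{eq:polar}
rp_r=q_\theta+kq\cot\theta,\qquad m=rq_r+kq.
\end{equation}
The system is invariant under the substitutions $z\mapsto\lambda z+c$ with $\lambda,c\in\R$ and $\lambda\neq0$. The real constants and the function $(k+1)\alpha+i\beta$ are solutions. At real points, $dF$ is the diagonal matrix with entries $p_\alpha$ and $p_\alpha/(k+1)$.

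For $N\geq3$, the \emph{circularization} of $D$ in $\R^N=\R\times\R^{N-1}$ and the \emph{lift} of $F$ to it are
\[
\Omega_D:=\{(\alpha,\beta\omega):\alpha+i\beta\in D,\ \omega\in S^{N-2}\},\qquad
\widehat F(\alpha,\beta\omega):=(p(\alpha,\beta),q(\alpha,\beta)\omega).
\]
Sets of the form $\Omega_D$ are called \emph{circular}, and $\Omega_D$ is convex if and only if $D$ is. Lifts of real analytic functions are real analytic, by \cite{Wh}. Unless otherwise stated, we take $N=n$.

System \eqref{eq:V} says exactly that the vector field $(p,-q\omega)$ on $\Omega_D\subset\R^n$ has zero curl and zero divergence. Hence \emph{the components $p,q\omega_1,\ldots,q\omega_{n-1}$ of $\widehat F$ are harmonic}. In particular, $\V_n(D)$ is closed under locally uniform limits, and such limits can be differentiated.

\subsection{Monogenic and slice Fueter-regular functions}\label{sub:mono}
Let $W\neq\{0\}$ be a Euclidean vector space, and let $e_1,\ldots,e_{n-1}$ be skew-symmetric endomorphisms of $W$ such that $e_ie_j+e_je_i=-2\delta_{ij}$. Identify $x=(x_0,\ldots,x_{n-1})\in\R^n$ with the endomorphism $x_0+\sum_jx_je_j$, whose transpose is denoted by $\overline x$. Then $\overline xy+\overline yx=2\langle x,y\rangle$ and $|xw|=|x||w|$ for $w\in W$. A $W$-valued function $f$ of class $C^1$ on an open subset of $\R^n$ is \emph{monogenic} if
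\[
\partial_0f+\textstyle\sum_{j=1}^{n-1}e_j\partial_jf=0.
\]
Monogenic functions are harmonic. Taking left multiplications as the $e_j$'s, one gets the Fueter-regular functions ($n=4$, $W=\hh$), the octonionic monogenic functions ($n=8$, $W=\oo$) and the monogenic functions of Clifford analysis ($W=C\ell(0,n-1)$). If $F\in\V_n(D)$ and $w\in W$, then $\widehat Fw$ is monogenic, because the operator above sends it to $\big(p_\alpha-q_\beta-kq/\beta+(p_\beta+q_\alpha)\omega\big)w$.

Now let $\Omega_D\subset\oo=\R^8$ be connected. A \emph{slice function} on $\Omega_D$ has the form $f(\alpha+\beta I)=F_1(z)+IF_2(z)$ for all imaginary units $I$, where $F_1,F_2:D\to\oo$ are respectively even and odd in $\beta$. It is \emph{slice preserving} if $F_1$ and $F_2$ are real-valued. We use two facts from \cite[Sections 1.3 and 2.1]{Gh}; the first may be taken as a definition.
\begin{itemize}
\item[(a)] A slice function is \emph{slice Fueter-regular} if and only if $F_1,F_2$ are real analytic and the pair $(p,q)=(F_1,F_2)$ satisfies \eqref{eq:V} with $k=2$.
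\item[(b)] Given orthogonal imaginary units $I,J$, the restriction of a slice Fueter-regular function to $\mr{Span}(1,I,J,IJ)$ is monogenic, with $W=\oo$ and $e_1,e_2,e_3$ the left multiplications by $I,J,IJ$.
\end{itemize}
Thus the slice preserving slice Fueter-regular functions are the lifts to $\R^8$ of the elements of $\V_4(D)$.

\subsection{Notations}
We write $\D$ for the open unit disc, $\D^+:=\D\cap\{\beta>0\}$, and $\B^n$ for the open unit ball of $\R^n$. A domain is a non-empty connected open set. The Jacobian determinant of $F$ is $J_F$, and $|dF|^2:=|\nabla p|^2+|\nabla q|^2$. The Poisson kernel of $\B^n$, with respect to the normalized surface measure $\sigma$, is $(1-|x|^2)|x-\zeta|^{-n}$.

\section{The results}\label{sec:results}

\subsection{Zeros and univalence}\label{sub:univ}
The \emph{order} of a zero of $F$ is the least degree occurring in the Taylor series of $F$ at that point. Away from the real axis the following lemma is classical \cite{Ve}.

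\begin{lem}[Argument principle]\label{lem:arg}
A zero of finite order $l$ of a function $F\in\V_n(D)$ is isolated, and the local degree of $F$ at it is $l$.
\end{lem}

Consequently the Brouwer degree counts zeros with their orders, and \emph{Hurwitz's theorem} holds. That is, if $F_j\to F$ locally uniformly and $F$ has a zero of order $l$ at $z_0$, then each small disc centered at $z_0$ contains zeros of $F_j$ of total order $l$, for $j$ large.

The next two results are counterparts of the theorems of Lewy and of Rad\'o--Kneser--Choquet on planar harmonic maps \cite{Du}. For general harmonic maps of $\B^n$, $n\geq3$, injectivity on the boundary does not propagate inside \cite{La}. The case $n=3$ of Theorem \ref{thm:lewy} is contained in \cite{Le}.

\begin{thm}\label{thm:lewy}
If $F\in\V_n(D)$ is injective, then $J_F$ vanishes nowhere.
\end{thm}

In particular, an injective $F\in\V_n(\D)$ has $J_F>0$, since $J_F=p_\alpha^2/(k+1)$ at real points.

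\begin{thm}\label{thm:rkc}
Let $G$ be a bounded convex symmetric domain. Suppose that $F\in\V_n(\D)$ is continuous on $\overline\D$ and maps $\partial\D$ homeomorphically onto $\partial G$. Then $F$ is a homeomorphism of $\overline\D$ onto $\overline G$.
\end{thm}

\subsection{The Riemann mapping theorem}\label{sub:rmt}
This is our main result.

\begin{thm}\label{thm:rmt}
Let $G\neq\C$ be a convex symmetric domain and let $a\in G\cap\R$. There is exactly one homeomorphism $F=F_{G,a}:\D\to G$ such that
\[
F\in\V_n(\D),\qquad F(0)=a,\qquad F_\alpha(0)>0.
\]
It is a real analytic diffeomorphism. If $G$ is bounded, it extends to a homeomorphism $\overline\D\to\overline G$. No element of $\V_n(\D)$ is a homeomorphism onto $\C$.
\end{thm}

\begin{cor}\label{cor:rmt}
\begin{enumerate}
\item Let $\Omega\subset\oo$ be a convex circular domain and let $a\in\Omega\cap\R$. If $\Omega\neq\oo$, there is exactly one slice preserving slice Fueter-regular homeomorphism $f:\B^8\to\Omega$ with $f(0)=a$ and $\partial_0f(0)>0$, and it is a real analytic diffeomorphism. If $\Omega=\oo$, there is none.
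\item Let $\Omega\neq\R^n$ be a convex circular domain of $\R^n$. There is a real analytic diffeomorphism $\B^n\to\Omega$ which is monogenic as a $C\ell(0,n-1)$-valued function. The same map is Fueter-regular if $\R^n=\hh$, and octonionic monogenic if $\R^n=\oo$. There is also a harmonic function on $\B^n$ whose gradient is a diffeomorphism onto $\Omega$.
\end{enumerate}
\end{cor}

As in the plane, the Riemann map solves an extremal problem.

\begin{thm}\label{thm:ext}
Let $G\subset\C$ be a convex symmetric domain, possibly $\C$. Let $F\in\V_n(\D)$ be a homeomorphism onto $G$ with $F_\alpha(0)>0$. If $E\in\V_n(\D)$, $E(\D)\subset\overline G$, $E(0)=F(0)$ and $E\neq F$, then
\[
E_\alpha(0)<F_\alpha(0),\qquad E(t)<F(t),\qquad E(-t)>F(-t)\qquad\text{for each $t\in(0,1)$.}
\]
\end{thm}

Convexity cannot be replaced by simple connectedness, even for star-shaped domains arbitrarily close to a square.

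\begin{thm}\label{thm:no}
Let $\eta>0$ and $G_\eta:=\{\alpha+i\beta:|\alpha|<1,\ |\beta|<1+\eta|\alpha|\}$. No element of $\V_n(\D)$ is a homeomorphism onto $G_\eta$.
\end{thm}

\subsection{The sharp Schwarz lemma}\label{sub:schwarz}
For $a\in(-1,1)$, let $\varphi_{n,a}$ be the restriction of $F_{\D,a}$ to $(-1,1)$, and set $\varphi_n:=\varphi_{n,0}$. No symmetry or sliceness is assumed in the next statement.

\begin{thm}\label{thm:schwarz}
Fix unit vectors $\xi\in\R^n$, $w\in W$ and a number $a\in(-1,1)$. Let $f:\B^n\to W$ be monogenic, with $|f|\leq1$ and $\langle f(0),w\rangle=a$. Then
\begin{equation}\label{eq:sp}
\langle\partial_\xi f(0),w\rangle\leq\varphi_{n,a}'(0),\qquad
\langle f(t\xi),w\rangle\leq\varphi_{n,a}(t)\quad\text{for each $t\in(0,1)$.}
\end{equation}
Exactly one such $f$ gives equality in at least one of these inequalities, and it gives equality in all of them. For $\xi=(1,0,\ldots,0)$, it is $f=\widehat F_{\D,a}\,w$.

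In particular, each monogenic $f:\B^n\to W$ with $|f|\leq1$ and $f(0)=0$ satisfies
\begin{equation}\label{eq:schwarz}
|f(x)|\leq\varphi_n(|x|)\quad\text{for each $x\in\B^n$},\qquad \|df(0)\|\leq\varphi_n'(0),
\end{equation}
where $\|\cdot\|$ is the operator norm. The first bound is attained at every point, and the second is attained as well.
\end{thm}

\begin{cor}\label{cor:schwarz}
Estimates \eqref{eq:schwarz} hold, and are sharp, for gradients $f$ of real harmonic functions on $\B^n$ with $|f|\leq1$ and $f(0)=0$. If $f:\B^8\to\oo$ is slice Fueter-regular, $|f|\leq1$ and $f(0)=0$, then $|f(x)|\leq\varphi_4(|x|)$. This bound is attained at every real point.
\end{cor}

\begin{remark}
Theorem \ref{thm:ext} with $E=\alpha+i\beta/(k+1)$ gives $\varphi_n(t)>t$ on $(0,1)$ and $\varphi_n'(0)>1$. On the other hand, $\mr{Re}\,F_{\D,0}$ is continuous on $\overline\D$, so it is not extremal in the Schwarz lemma for harmonic functions \cite[Chapter 6]{ABR}. Hence \eqref{eq:schwarz} is strictly stronger than the harmonic bound, for each $x\neq0$ and for the derivative. \bs
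\end{remark}

\section{The proofs}\label{sec:proofs}

\subsection*{Proofs of Section \ref{sub:univ}}

\begin{proof}[Proof of Lemma \ref{lem:arg}]
Let $P$ be the homogeneous term of degree $l$ in the Taylor series of $F$ at the zero $z_0$. It suffices to show that $P$ does not vanish on circles centered at $z_0$, and has winding number $l$ along them.

System \eqref{eq:V} reads $2\,\partial F/\partial\overline z=kq/\beta$. If $z_0\notin\R$, the right-hand side is $O(|z-z_0|^l)$. Hence $P$ is holomorphic, and $P=c(z-z_0)^l$ with $c\neq0$.

If $z_0\in\R$, we may assume $z_0=0$. Then $P\in\V_n(\C)$, and $\mr{Re}\,P$ lifts to a zonal harmonic polynomial. By the second equation in \eqref{eq:polar},
\[
P(re^{i\theta})=r^l\Big(g(\theta)-\frac{i\,g'(\theta)}{l+k}\Big),\qquad g(\theta)=c\,C_l^{k/2}(\cos\theta),
\]
where $c\in\R\setminus\{0\}$ and $C_l^{k/2}$ is the Gegenbauer polynomial. The function $g$ has exactly $2l$ zeros modulo $2\pi$, all simple. So the curve $P(e^{i\theta})$ avoids $0$ and crosses the imaginary axis $2l$ times. At each crossing $\mr{Im}(\overline PP_\theta)=g'^2/(l+k)>0$, so the winding number is $l$.
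\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lewy}]
Suppose that $J_F(z_0)=0$. There are $\lambda,c\in\R$ such that the vector field $X(z):=\lambda z+c$ satisfies $X(z_0)\neq0$ and $dF(z_0)X(z_0)=0$. Indeed, if $z_0\notin\R$, each complex number has the form $\lambda z_0+c$. If $z_0\in\R$, then $dF(z_0)=0$ and we take $X=1$.

For small $t\neq0$, the functions $H_t(z):=t^{-1}(F(z+tX(z))-F(z))$ belong to $\V_n(U)$ for a fixed symmetric neighborhood $U$ of $z_0$. As $t\to0$ they converge to $H:=(dF)X$. We have $H(z_0)=0$. Moreover $H$ is not identically zero near $z_0$, since $F$ is not constant along the integral curves of $X$. By Hurwitz's theorem, $H_t$ has a zero near $z_0$ for small $t$. This contradicts the injectivity of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rkc}]
The harmonic map $\widehat F$ sends $S^{n-1}$ onto the boundary of the convex set $\Omega_G$. The strong maximum principle, applied to the supporting functionals of $\Omega_G$, gives $F(\D)\subset G$. Replacing $F(z)$ by $F(-z)$ if necessary, we may assume that $q>0$ on the open upper semicircle. The maximum principle for $q\omega_1$ on $\B^n\cap\{x_1>0\}$ then shows that $q$ has the sign of $\beta$.

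Suppose that $F(z_1)=F(z_2)$ for distinct $z_1,z_2\in\D$. Their imaginary parts have the same sign or both vanish. After interchanging the two points if necessary, there is a map $T(z)=\lambda z+c$ with $0<\lambda\leq1$, $c\in\R$ and $T(z_1)=z_2$. Put
\[
U:=\D\cap T^{-1}(\D),\qquad H:=F-F\circ T\in\V_n(U).
\]
The set $U$ is convex. If $z\in\partial U$, at least one of $z$ and $T(z)$ lies on $\partial\D$. Since $F(\D)\subset G$ and $F$ is injective on $\partial\D$, the equality $H(z)=0$ then forces $T(z)=z=\pm1$. In particular $H\not\equiv0$, so $z_1$ is a zero of finite order. By Hurwitz's theorem we may perturb $c$, and $z_1$ with it, so that $T(1)\neq1$ and $T(-1)\neq-1$, while still $H(z_1)=0$ and $T(z_1)\neq z_1$. Now $H$ has no zeros on $\partial U$.

Define the homeomorphism $\Phi:\overline\D\to\overline G$ by $\Phi(re^{i\theta}):=(1-r)F(0)+rF(e^{i\theta})$. Each map $F_s:=(1-s)F+s\Phi$, $s\in[0,1]$, agrees with $F$ on $\partial\D$ and sends $\D$ into $G$. By the argument just given, $F_s-F_s\circ T$ has no zeros on $\partial U$. Therefore
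\[
\deg(H,U,0)=\deg(\Phi-\Phi\circ T,U,0).
\]
If $T$ has no fixed point in $U$, the right-hand side is $0$ because $\Phi$ is injective. The left-hand side is at least $1$ by Lemma \ref{lem:arg}, a contradiction.

If $T$ fixes $z_*\in U$, the maps $\Phi(z)-\Phi(z_*+s(z-z_*))$, $s\in[0,\lambda]$, do not vanish on $\partial U$. Hence the right-hand side equals $\deg(\Phi-\Phi(z_*),U,0)=\pm1$. The left-hand side is at least $2$, because $H$ vanishes at $z_1$ and at $z_*$. This is again a contradiction.

Thus $F$ is injective on $\overline\D$. It is onto $\overline G$, since $F|_{\partial\D}$ has winding number $\pm1$ about each point of $G$.
\end{proof}

\subsection*{Proofs of Section \ref{sub:rmt}}
We begin with the extremal property, which is used in the proof of Theorem \ref{thm:rmt}.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $a:=F(0)$. For $\rho\in(0,1)$, set $E_\rho(z):=(1-\rho)a+\rho E(\rho z)$. The convex hull $K$ of $E_\rho(\overline\D)$ is a compact subset of $G$ containing $a$. For $r$ close to $1$, $F$ maps the circle $|z|=r$ outside $K$. On that circle, $F-E_\rho$ is therefore homotopic to $F-a$ through nowhere vanishing maps. The only zero of $F-a$ is $0$, and it has order one. By Lemma \ref{lem:arg}, the same is true of $F-E_\rho$.

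Since $F$ maps $(-1,1)$ increasingly onto $G\cap\R$, the real function $F-E_\rho$ is positive near $1$ and negative near $-1$. Hence it is positive on $(0,1)$ and negative on $(-1,0)$. Let $\rho\to1$. As $F-E\not\equiv0$, Hurwitz's theorem shows that $F-E$ vanishes only at $0$, with order one. In particular $(F-E)_\alpha(0)\neq0$, and the three strict inequalities follow.
\end{proof}

We now describe the solutions of \eqref{eq:V} through their boundary values, following \cite{MS}. Let $\mu$ be the probability measure on $[0,\pi]$ proportional to $\sin^k\theta\,d\theta$. Regard $u\in L^2(\mu)$ as a function of the polar angle on $S^{n-1}$, and expand it as $u=\sum_{l\geq0}u_l$, where $u_l$ is a multiple of $C_l^{k/2}(\cos\theta)$. Its Poisson integral is $p=\sum_lr^lu_l(\theta)$. With $m=-p_\theta$, define
\begin{equation}\label{eq:conj}
q(z):=\int_0^1t^{k-1}m(tz)\,dt=-\sum_{l\geq1}\frac{r^lu_l'(\theta)}{l+k},\qquad F[u]:=p+iq.
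\end{equation}
Since $u_l''+k\cot\theta\,u_l'=-l(l+k)u_l$, equations \eqref{eq:polar} hold. Thus $F[u]\in\V_n(\D)$, and its value at $0$ is $\int u\,d\mu$. Integration by parts shows that the $u_l'$ are orthogonal in $L^2(\mu)$, with $\|u_l'\|^2=l(l+k)\|u_l\|^2$. Hence $q(re^{i\theta})$ converges in $L^2(\mu)$, as $r\to1$, to a function $\Hi u$, and
\begin{equation}\label{eq:L2}
\|\Hi u\|_{L^2(\mu)}\leq\|u\|_{L^2(\mu)}.
\end{equation}
The lift of $F[u]$ is the Poisson integral of $(u,(\Hi u)\omega)$. By \eqref{eq:polar}, the integral formula for $q$ in \eqref{eq:conj} is in fact valid for every element of $\V_n(\D)$.

\begin{lem}\label{lem:gap}
Let $u:[0,\pi]\to\R$ be non-increasing and not almost everywhere constant. Let $F[u]=p+iq$ and $v:=\Hi u$.
\begin{enumerate}
\item $m>0$ and $q>0$ on $\D^+$. If $u$ is $L$-Lipschitz, then $|m|\leq L$.
\item Suppose that $u$ is constant on an interval $\Lambda$, open in $[0,\pi]$. Then $v$ is smooth on $\Lambda$ and vanishes on $\Lambda\cap\{0,\pi\}$. On $\Lambda\cap(0,\pi)$ it is positive and has no local maximum, strict or not.
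\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\B^n$ we have $m\omega_j=x_j\partial_0p-x_0\partial_jp$. This is the derivative of $p$ along a rotation field, so it is harmonic. If $u$ is $L$-Lipschitz, $m\omega$ is the Poisson integral of $-u'\omega$, whence $|m|\leq L$. In that case the boundary datum of $m\omega_1$ is odd in $x_1$ and non-negative for $x_1>0$, so $m\geq0$ on $\D^+$. By approximation in $L^2(\mu)$, the latter inequality holds for each non-increasing $u$.

If $m\equiv0$, then $p$ is radial and harmonic, hence constant, which is excluded. The strong maximum principle for $m\omega_1$ on the half-ball $\{x_1>0\}$ gives $m>0$ on $\D^+$. Then $q>0$ on $\D^+$ by \eqref{eq:conj}.

(2) The function $p$ extends harmonically across the zone of $S^{n-1}$ where $\theta\in\Lambda$. So $m$, and by \eqref{eq:conj} also $q$, extends smoothly across the corresponding arc. The assertions on the sign and the zeros of $v$ follow from \eqref{eq:conj}.

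For $\theta\in\Lambda\cap(0,\pi)$ we have $m(e^{i\theta})=0$. Hopf's lemma, applied to $m\omega_1$ on the half-ball, gives $m_r(e^{i\theta})<0$. Differentiating the first equation in \eqref{eq:polar} with respect to $\theta$, we obtain
\[
v''+k\cot\theta\,v'-\frac{kv}{\sin^2\theta}=-m_r(e^{i\theta})>0.
\]
At a local maximum of the positive function $v$, the left-hand side would be negative.
\end{proof}

\begin{lem}\label{lem:energy}
Let $F\in\V_n(\D)$, $\rho\in(0,1)$ and $\D_\rho^+:=\rho\D^+$. Then
\begin{equation}\label{eq:dF}
|dF|^2=2J_F+\frac{k^2q^2}{\beta^2}\qquad\text{and}\qquad
\iint_{\D_\rho^+}|dF|^2\leq(2+2k)\iint_{\D_\rho^+}J_F.
\end{equation}
\end{lem}

\begin{proof}
The first formula follows from $|dF|^2-2J_F=(p_\alpha-q_\beta)^2+(p_\beta+q_\alpha)^2$. By \eqref{eq:V},
\[
J_F=|\nabla q|^2+\frac{kqq_\beta}{\beta}=|\nabla q|^2+\frac k2\,\frac{q^2}{\beta^2}+\frac k2\,\frac{\partial}{\partial\beta}\Big(\frac{q^2}{\beta}\Big).
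\]
The last term has non-negative integral over $\D_\rho^+$, because $q^2/\beta$ is non-negative there and vanishes on the real axis. Thus $k\iint q^2/\beta^2\leq2\iint J_F$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rmt}]
Uniqueness follows from Theorem \ref{thm:ext}, applied to two solutions in both orders. Each solution is a real analytic diffeomorphism by Theorem \ref{thm:lewy}.

Suppose that $F\in\V_n(\D)$ is a homeomorphism onto $\C$. Then $F_\alpha(0)\neq0$, and we may assume $F_\alpha(0)>0$ by passing to $F(-z)$. For large $\lambda$, the function $E:=F(0)+\lambda((k+1)\alpha+i\beta)$ contradicts Theorem \ref{thm:ext}.

It remains to prove existence. In Steps 1--3 we assume that $G$ is bounded, and write
\[
G=\{\alpha+i\beta:b_-<\alpha<b_+,\ |\beta|<h(\alpha)\}.
\]
Here $h$ is concave and continuous on $[b_-,b_+]$, and positive in the interior. Let $\delta(w):=\mr{dist}(w,\C\setminus G)$.

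\smallskip
\emph{Step 1: a penalized boundary equation.} Fix $\varepsilon>0$ and put $L:=\varepsilon^{-1}\max\delta$. Let $\mathcal K$ be the set of non-increasing $L$-Lipschitz functions $u$ on $[0,\pi]$ with $\int u\,d\mu=a$. It is a compact convex subset of $C[0,\pi]$. For $u\in\mathcal K$ we have $|m|\leq L$ and
\[
\Hi u(\theta)=\int_0^1t^{k-1}m(te^{i\theta})\,dt.
\]
The part of this integral with $t>1-s$ is at most $Ls$, and on $\{|z|\leq1-s\}$ the function $m$ depends continuously on $u$. Hence $\Hi:\mathcal K\to C[0,\pi]$ is continuous, and $\Hi u$ vanishes at $0$ and $\pi$.

Associate with $u$ the unique $\widetilde u\in\mathcal K$ such that $-\varepsilon\widetilde u'=\delta(u+i\Hi u)$. This defines a continuous self-map of $\mathcal K$. By Schauder's theorem there is $u\in\mathcal K$ such that, with $v:=\Hi u$,
\begin{equation}\label{eq:pen}
-\varepsilon u'=\delta(u+iv)\qquad\text{on $[0,\pi]$.}
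\end{equation}
The function $u$ is not constant, for otherwise $u=a$, $v=0$ and $\delta(a)=0$. In particular $v\geq0$ by Lemma \ref{lem:gap}(1).

We claim that $u+iv$ takes values in $\overline G$. The function $d:=\mr{dist}(u,\R\setminus(b_-,b_+))$ satisfies $|d'|\leq d/\varepsilon$ almost everywhere, by \eqref{eq:pen}. It is positive at a point where $u=a$. By Gronwall's inequality it is positive everywhere, so $b_-<u<b_+$.

Suppose that the open set $\{v>h(u)\}$ is not empty. It contains neither $0$ nor $\pi$. Let $(\theta',\theta'')$ be one of its components. By \eqref{eq:pen}, $u$ is equal to a constant $b$ on this interval. Then $v=h(b)$ at the endpoints and $v>h(b)$ inside. So $v$ has a local maximum in $(\theta',\theta'')$, contrary to Lemma \ref{lem:gap}(2). The claim is proved. Integrating \eqref{eq:pen}, we also get
\begin{equation}\label{eq:small}
\int_0^\pi\delta(u+iv)\,d\theta\leq\varepsilon(b_+-b_-).
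\end{equation}

\smallskip
\emph{Step 2: the limit.} Denote by $u_\varepsilon$ the function found in Step 1. By Helly's theorem, along a sequence $\varepsilon\to0$ it converges pointwise and in $L^2(\mu)$ to a non-increasing function $u:[0,\pi]\to[b_-,b_+]$ with $\int u\,d\mu=a$. By \eqref{eq:L2}, we may assume that $\Hi u_\varepsilon\to v:=\Hi u$ almost everywhere. Step 1 and Fatou's lemma applied to \eqref{eq:small} give
\[
\gamma:=u+iv\in\partial G\quad\text{and}\quad v\geq0\qquad\text{almost everywhere.}
\]
Since $a\notin\partial G$, the function $u$ is not almost everywhere constant.

The function $F:=F[u]=p+iq$ is bounded, because its lift is the Poisson integral of a bounded function. By Stokes' theorem and Lemma \ref{lem:gap}(1),
\[
\iint_{\D_\rho^+}J_F=\int_0^\pi(qm)(\rho e^{i\theta})\,d\theta\leq(p(\rho)-p(-\rho))\sup|q|.
\]
The right-hand side is bounded independently of $\rho$, so $F\in W^{1,2}(\D)$ by Lemma \ref{lem:energy}. The trace of $F$ is $\gamma$, extended by $\gamma(-\theta):=\overline{\gamma(\theta)}$. By the trace theorem,
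\begin{equation}\label{eq:trace}
\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{|\gamma(\theta)-\gamma(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta\,d\theta'<\infty.
\end{equation}

\smallskip
\emph{Step 3: the boundary map is a homeomorphism.} There are $0\leq\theta_1\leq\theta_2\leq\pi$ such that $u=b_+$ on $[0,\theta_1)$, $b_-<u<b_+$ on $(\theta_1,\theta_2)$, and $u=b_-$ on $(\theta_2,\pi]$. Some of these intervals may be empty. On $(\theta_1,\theta_2)$ we have $v=h(u)$, after a change on a null set.

On $[0,\theta_1)$, Lemma \ref{lem:gap}(2) says that $v$ is smooth, starts from $0$, is positive afterwards and has no local maximum. Hence it is strictly increasing there. Likewise $v$ is strictly decreasing on $(\theta_2,\pi]$.

It follows that $\gamma$ has one-sided limits at each point of the circle. A jump would make the integral in \eqref{eq:trace} diverge. So, after a change at countably many points, $\gamma$ is continuous on the whole circle, with values in $\partial G$. In particular $\gamma(0)$ and $\gamma(\pi)$ are real. As $u(0)\geq a\geq u(\pi)$, we get $\gamma(0)=b_+$ and $\gamma(\pi)=b_-$.

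Suppose that $\gamma(\theta')=\gamma(\theta'')$ with $0\leq\theta'<\theta''\leq\pi$. Then $u$ is constant on $[\theta',\theta'']$. If the constant is $b_+$ or $b_-$, then $v$ is strictly monotone on this interval, a contradiction. Otherwise $v=h(u)$ is constant on it, contrary to Lemma \ref{lem:gap}(2).

Thus $\gamma$ maps $[0,\pi]$ homeomorphically onto the upper half of $\partial G$, and the circle homeomorphically onto $\partial G$. The lift of $F$ is the Poisson integral of a continuous function, so $F$ is continuous on $\overline\D$. By Theorem \ref{thm:rkc}, $F$ is a homeomorphism $\overline\D\to\overline G$. It satisfies $F(0)=a$ and it is increasing on $[-1,1]$, so $F_\alpha(0)>0$ by Theorem \ref{thm:lewy}. This settles the bounded case.

\smallskip
\emph{Step 4: unbounded domains, construction.} Let $G_j:=G\cap\{|w-a|<j\}$ and $F_j=p_j+iq_j:=F_{G_j,a}$. By Theorem \ref{thm:ext}, $(F_j)_\alpha(0)$ and $F_j(t)$, $0<t<1$, are non-decreasing in $j$, while $F_j(-t)$ is non-increasing.

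The sequence $(F_j)$ is locally bounded. Indeed, if $\mr{Re}\,w$ is bounded on one side on $G$, then Harnack's inequality bounds $p_j$ locally, and \eqref{eq:conj} bounds $q_j$. Otherwise $G$ is a horizontal strip. Then the harmonic functions $q_j\omega$ are bounded, and \eqref{eq:V} bounds $\nabla p_j$ locally.

Passing to a subsequence, $F_j\to F=p+iq\in\V_n(\D)$, with $F(0)=a$ and $F_\alpha(0)>0$. On $(-1,1)$ the function $F$ is analytic, non-decreasing and non-constant, hence strictly increasing. By the monotonicity in $j$, it maps $(-1,1)$ onto $G\cap\R$. Moreover $q\geq0$ on $\D^+$ and $q\not\equiv0$, so $q>0$ on $\D^+$ by the maximum principle.

Suppose that $F(z_1)=F(z_2)$ with $z_1\neq z_2$, and choose $T$ and $U$ as in the proof of Theorem \ref{thm:rkc}. The function $F-F\circ T$ is not identically zero on $U$, because $F$ is injective on $(-1,1)$. By Hurwitz's theorem, $F_j-F_j\circ T$ has a zero near $z_1$ for large $j$. This contradicts the injectivity of $F_j$. So $F$ is injective and open, and $F(\D)\subset G$.

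\smallskip
\emph{Step 5: unbounded domains, surjectivity.} Let $w=b+ic\in G$ with $c>0$. Since $b\in F(\D)$, there are $c_0\in(0,c)$ and $z_*\in\D^+$ with $F(z_*)=w_0:=b+ic_0$. Choose $\tau>0$ such that the closed $\tau$-neighborhood $K$ of the segment $[w_0,w]$ lies in $G$, and hence in $G_j$ for large $j$. The arc $\Gamma_j:=F_j^{-1}([w_0,w])$ starts at a point tending to $z_*$ and ends at $z_j:=F_j^{-1}(w)$. It suffices to show that $(z_j)$ has a limit point in $\D$.

Let $\psi_j:=\beta^kq_j$. By \eqref{eq:V}, on $\D^+$ we have
\[
dp_j\wedge d\psi_j=\beta^k|\nabla p_j|^2\,d\alpha\wedge d\beta,\qquad dp_j\wedge dq_j=J_{F_j}\,d\alpha\wedge d\beta,
\]
and both coefficients are positive. Along $\Gamma_j$, $p_j$ is constant and $q_j$ increases, so $\psi_j$ increases as well. Since $q_j\leq c$ on $\Gamma_j$, there is $\beta_0>0$ such that $\beta\geq2\beta_0$ on $\Gamma_j$ for all large $j$.

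Suppose that $z_j\to z_0\in\partial\D$ along a subsequence, and put $\rho_0:=\min\{\beta_0,(1-|z_*|)/2\}$. For $j$ large and $|z_j-z_0|<\rho<\rho_0$, the arc $C_\rho:=\D\cap\{|z-z_0|=\rho\}$ meets $\Gamma_j$. At its ends $F_j$ tends to $\partial G_j$. Therefore $\int_{C_\rho\cap F_j^{-1}(K)}|dF_j|\,ds\geq\tau$. Apply the Cauchy--Schwarz inequality, integrate in $\rho$ and use the first formula in \eqref{eq:dF}. This gives
\[
\frac{\tau^2}{2\pi}\log\frac{\rho_0}{|z_j-z_0|}\leq\iint_{F_j^{-1}(K)\cap\{\beta>\beta_0\}}|dF_j|^2\leq2\,\mr{area}(K)+\frac{\pi k^2}{\beta_0^2}\max_{w'\in K}|w'|^2.
\]
The left-hand side tends to $+\infty$, a contradiction. Hence $w\in F(\D)$, and $F(\D)=G$ by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rmt}]
Write $\Omega=\Omega_G$. In any dimension $N$, a lift $\widehat F$ is a homeomorphism of the ball onto $\Omega_G$ if and only if $F$ is a homeomorphism $\D\to G$. In that case $\widehat F^{-1}$ is the lift of $F^{-1}$, so it is real analytic when $F^{-1}$ is. Point (1) now follows from Theorem \ref{thm:rmt} with $n=4$ and $N=8$, by fact (a) of Subsection \ref{sub:mono}.

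For point (2), take $N=n$ and $F=F_{G,a}$. The map $\widehat F$ is monogenic by Subsection \ref{sub:mono}, with $w=1$. The field $(p,-q\omega)$ is also a diffeomorphism onto $\Omega$. It has zero curl and zero divergence, so it is the gradient of a harmonic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that $F=p+iq$ is such a homeomorphism. We may assume $q>0$ on $\D^+$. Since $\iint_\D J_F=\mr{area}(G_\eta)$, Lemma \ref{lem:energy} gives $F\in W^{1,2}(\D)$. By the length--area estimate, each point of $\partial\D$ is surrounded by arbitrarily small circular crosscuts with arbitrarily short images. These images cut off small pieces of the polygon $G_\eta$. Hence $F$ extends continuously to $\overline\D$, with boundary values $u+iv\in\partial G_\eta$.

Choose $t_j\uparrow1$ such that $z_j:=F^{-1}(it_j)$ converges to a point $z_0=e^{i\theta_0}$. Then $F(z_0)=i$, so $0<\theta_0<\pi$ and $v=1+\eta|u|$ near $\theta_0$. Identify $z\in\overline{\D^+}$ with the point $(\alpha,\beta,0,\ldots,0)$ of $\R^n$. The Poisson formula for $q\omega_1$ gives
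\[
\frac{q(z)-1}{1-|z|^2}=M(z):=\int_{S^{n-1}}\frac{v\omega_1-1}{|z-\zeta|^n}\,d\sigma(\zeta)\qquad\text{for $z\in\D^+$.}
\]
In particular $M(z_j)<0$.

Fix a small neighborhood $U$ of $z_0$ in $S^{n-1}$ on which $\omega_1\geq1/2$ and $v=1+\eta|u|$. Write $v\omega_1-1=A-B$, where $A:=\eta|u|\omega_1$ on $U$ and $A:=0$ elsewhere. On $U$ we have
\[
0\leq B=1-\omega_1\leq C(\zeta_2^2+\cdots+\zeta_{n-1}^2)\leq C|z-\zeta|^2.
\]
Hence $|B|\,|z-\zeta|^{-n}\leq C'|z-\zeta|^{2-n}$ on all of $S^{n-1}$, for $z$ near $z_0$. The functions on the right are uniformly integrable on $S^{n-1}$. So the contribution of $B$ to $M(z)$ has a finite limit as $z\to z_0$, namely its value at $z_0$. Apply Fatou's lemma to the contribution of $A$ along $(z_j)$. We find that the integral $M(z_0)$ converges absolutely, that $M(z_0)\leq0$, and that
\begin{equation}\label{eq:dini}
\int_{S^{n-1}}\frac{|u|}{|z_0-\zeta|^n}\,d\sigma(\zeta)<\infty.
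\end{equation}

Since $|z_0-\zeta|\leq2|rz_0-\zeta|$, dominated convergence gives $(1-q(rz_0))/(1-r)\to-2M(z_0)$ as $r\to1$. By the mean value theorem, $q_r(r_jz_0)\to-2M(z_0)$ for some sequence $r_j\to1$. Then \eqref{eq:polar} yields
\[
m(r_jz_0)\to k-2M(z_0)\geq k>0.
\]
On the other hand, differentiating the Poisson formula for $p$ with respect to $\theta$, we get
\[
|m(rz_0)|\leq n\int_{S^{n-1}}\frac{(1-r^2)\,|u|}{|rz_0-\zeta|^{n+1}}\,d\sigma(\zeta).
\]
The integrand tends to $0$ for $\zeta\neq z_0$. As $1-r\leq|rz_0-\zeta|$, it is dominated by a multiple of the integrand in \eqref{eq:dini}. Thus $m(rz_0)\to0$, a contradiction.
\end{proof}

\subsection*{Proofs of Section \ref{sub:schwarz}}
We reduce the problem to Theorem \ref{thm:ext} by the standard device of averaging over rotations.

\begin{proof}[Proof of Theorem \ref{thm:schwarz}]
Complete $\xi$ to an orthonormal basis $\xi_0=\xi,\xi_1,\ldots,\xi_{n-1}$ of $\R^n$. The endomorphisms $e_j':=\overline\xi\xi_j$, $j\geq1$, are skew-symmetric, and $e_i'e_j'=-\overline{\xi_i}\xi_j$. So they satisfy the same relations as the $e_j$'s. Moreover
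\[
\textstyle\overline\xi\big(\partial_0+\sum_je_j\partial_j\big)=\partial_{\xi}+\sum_je_j'\partial_{\xi_j}.
\]
We may therefore assume $\xi=(1,0,\ldots,0)$.

Let $d\omega$ be the normalized measure on $S^{n-2}$. For $\alpha+i\beta\in\D$, define
\[
P:=\int f(\alpha,\beta\omega)\,d\omega,\qquad Q:=-\int\omega f(\alpha,\beta\omega)\,d\omega.
\]
These functions are real analytic, and respectively even and odd in $\beta$. Put $\partial':=\sum_je_j\partial_j$ and let $\beta>0$. Integrate $\partial_0f+\partial'f=0$ over the ball of radius $\beta$ in the hyperplane $x_0=\alpha$, apply the divergence theorem and differentiate in $\beta$. The result is $(\beta^kQ)_\beta=\beta^kP_\alpha$. Next,
\[
\omega\,\partial'f=-\frac{\partial f}{\partial\beta}+\frac1\beta\sum_{1\leq i<j}e_ie_j(x_i\partial_j-x_j\partial_i)f,
\]
and the rotational derivatives have zero mean on spheres. Averaging $\omega(\partial_0f+\partial'f)=0$, we get $Q_\alpha+P_\beta=0$. Therefore
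\[
E:=\langle P,w\rangle+i\langle Q,w\rangle\in\V_n(\D).
\]
For real $t$ we have $E(t)=\langle f(t\xi),w\rangle$. For each $s\in\R$,
\begin{equation}\label{eq:avg}
\mr{Re}(e^{-is}E)=\int\big\langle f(\alpha,\beta\omega),(\cos s+\omega\sin s)w\big\rangle\,d\omega\leq1.
\end{equation}
So $E(\D)\subset\overline\D$ and $E(0)=a$. Theorem \ref{thm:ext} gives \eqref{eq:sp}, with all inequalities strict unless $E=F_{\D,a}$.

The function $f_0:=\widehat F_{\D,a}\,w$ satisfies the hypotheses and gives equality throughout. Conversely, suppose that $E=F_{\D,a}$. The identity in \eqref{eq:avg}, with $s=\arg E(z)$, shows that $\int\langle f,f_0\rangle\,d\omega=|E(z)|^2$. Since $|f_0|=|E(z)|$ on the sphere of integration,
\[
\int|f-f_0|^2(\alpha,\beta\omega)\,d\omega\leq1-|F_{\D,a}(z)|^2.
\]
The right-hand side tends to $0$ uniformly as $|z|\to1$. Hence the means of the subharmonic function $|f-f_0|^2$ over the spheres $|x|=r$ tend to $0$ as $r\to1$, and $f=f_0$.

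Finally, \eqref{eq:schwarz} follows from the case $a=0$ by taking the supremum over $w$ and $\xi$. For $a=0$ the extremal functions vanish at the origin, so both bounds are attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schwarz}]
If $g$ is a real harmonic function and $w$ is a unit vector, then $(\partial_0g-\sum_je_j\partial_jg)w$ is monogenic and has the same modulus as $\nabla g$. Their derivatives have the same norms as well. So \eqref{eq:schwarz} holds for $\nabla g$. It is attained by the gradient field $(p,-q\omega)$ associated with $F_{\D,0}=p+iq$, and by its rotations.

Each point of $\oo$ lies in a subalgebra $\mr{Span}(1,I,J,IJ)$. The bound for slice Fueter-regular functions thus follows from fact (b) of Subsection \ref{sub:mono} and from \eqref{eq:schwarz} with $n=4$. By the uniqueness in Theorem \ref{thm:rmt}, $F_{\D,0}(-z)=-F_{\D,0}(z)$. Hence the lift of $F_{\D,0}\in\V_4(\D)$ to $\B^8$ attains the bound at all real points.
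\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The Schwarz function}
Steps 2 and 3 of the proof of Theorem \ref{thm:rmt}, together with uniqueness, characterize $\varphi_n$ by a single equation. Up to null sets, there is exactly one non-increasing function $u$ on $[0,\pi]$ such that
\[
u^2+(\Hi u)^2=1\quad\text{almost everywhere},\qquad\int u\,d\mu=0.
\]
The function $\varphi_n$ is the Poisson integral of $u$ along the real axis, and $\varphi_n'(0)=n\int u\cos\theta\,d\mu$. In the classical case $n=2$ the solution is $u=\cos\theta$. For $n\geq3$ we do not have a closed formula.

\begin{quest}
Can $\varphi_n$ be expressed through classical special functions for some $n\geq3$?
\end{quest}

\subsection{Other domains}
Theorem \ref{thm:rmt} holds for every integer $k\geq1$, so all these Vekua systems have a mapping theory of holomorphic type, in the spirit of \cite[Section 4.1]{Gh}. Since inverses and composites of our Riemann maps need not be regular, the theorem gives no information on maps defined on other domains. The ball enters the proof through its rotation fields, in Lemma \ref{lem:gap}.

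\begin{quest}
Which circular domains can replace the ball as the source in Corollary \ref{cor:rmt}?
\end{quest}

The circularity of the target is used to reduce the problem to the plane, where Lemma \ref{lem:arg} is available. Our method does not apply without it.

\begin{quest}
Is every bounded convex domain of $\hh$ the image of the unit ball under a Fueter-regular diffeomorphism?
\end{quest}

\end{document}
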